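\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}

\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\C{{\mathbb C}}
\def\F{{\mathbb F}}
\def\DD{{\mathbb D}}
\def\G{\Gamma}
\def\E{\mathcal E}
\def\OO{\mathcal O}
\def\VV{\mathbf V}
\def\nc{{\rm nc}}
\def\Fr{{\rm Fr}}
\def\eps{\varepsilon}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gal}{Gal}

\begin{document}

\title[Subrepresentations of Scholl representations]{On the subrepresentations of Scholl representations in large weight}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For certain noncongruence subgroups, the Scholl representation attached to weight 3 cuspforms breaks into two-dimensional pieces over a number field. Such pieces lead to three-term Atkin and Swinnerton-Dyer congruences with automorphic coefficients.

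We show that small pieces are confined to small weights, for every finite index subgroup of $SL_2(\Z)$. For a set of primes $p$ of positive density, each nonzero subrepresentation of the genuinely noncongruence part of the $p$-adic Scholl representation of weight $k$ has dimension at least $ck$, where $c>0$ does not depend on $k$. This remains true over any number field, and it is optimal apart from the value of $c$. Hence the number of direct summands, and the dimension of the algebra of all Galois endomorphisms, are bounded independently of the weight.
\end{abstract}

\maketitle

\section{Introduction}

Our starting point is the series of papers \cite{lly,all,long} by Atkin, Li, Long and Yang. Atkin and Swinnerton-Dyer \cite{asd} had found that cuspforms for a noncongruence subgroup $\G$ obey $p$-adic analogues of the Hecke recursions. Scholl \cite{sch85} attached to $S_k(\G)$ a compatible system of Galois representations $W_{k,p}(\G)$ of dimension $2\dim S_k(\G)$, and proved a long congruence governed by the characteristic polynomial of Frobenius. In the weight 3 examples of \cite{lly,all,long} the representation splits into two-dimensional pieces over a number field. This splitting makes it possible to prove automorphy and to shorten the congruences to three terms. Further examples are treated in \cite{alll,lll}. On the other hand, three-term congruences can fail \cite{kib,ks}.

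The question behind this work is how much of Hecke theory survives for noncongruence groups. For a congruence group, the Hecke algebra cuts $W_{k,p}(\G)$ into two-dimensional pieces in every weight. For a noncongruence group, the double coset operators at almost all primes give nothing new \cite{tho,ber}. That result does not exclude other correspondences, or other Galois endomorphisms. Scholl \cite{sch06} proved, for three groups of small index, that the Galois image is as large as possible in every even weight. We know of no earlier lower bound for the size of the pieces for a general $\G$. The purpose of this paper is to prove one of the optimal order of magnitude.

Let $\G^0$ be the congruence closure of $\G$. We take coefficients in $\overline\Q_p$, and write $W^{\nc}_{k,p}(\G)$ for the kernel of the trace map $W_{k,p}(\G)\to W_{k,p}(\G^0)$. It corresponds to the cuspforms which are genuinely noncongruence, and its dimension is $O(k)$. Our main result is

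\begin{theorem}\label{thm:main}
Let $\G$ be any finite index subgroup of $SL_2(\Z)$. There is a number field $K$ with the following property. For all but finitely many primes $p$ that split completely in $K$, there is a constant $c>0$ such that, for every $k\ge3$, every nonzero subspace of $W^{\nc}_{k,p}(\G)$ which is stable under an open subgroup of $\Gal(\overline\Q/K)$ has dimension at least $ck$. The same holds for quotients.
\end{theorem}

\begin{cor}\label{cor:main}
Let $\G$ and $p$ be as above. There is a constant $B$ such that the following hold for every $k\ge 3$ and every finite extension $K'$ of $K$.
\begin{enumerate}
\item A decomposition of $W^{\nc}_{k,p}(\G)$ as a direct sum of nonzero representations of $\Gal(\overline\Q/K')$ has at most $B$ terms.
\item The algebra of endomorphisms of $W^{\nc}_{k,p}(\G)$ commuting with $\Gal(\overline\Q/K')$ has dimension at most $B^2$.
\end{enumerate}
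\end{cor}

Thus, for fixed $\G$ and $n$, the compatible system of an automorphic form on $GL_n$, over any number field, can be a subrepresentation of the noncongruence part in only finitely many weights. Algebraic correspondences commute with an open subgroup of the Galois group. So (2) also bounds the algebra generated by all correspondences acting on the noncongruence part of Scholl's motive. For a congruence group, the Hecke algebra alone has dimension of order $k$.

We do not prove irreducibility, and we do not treat subquotients. If Scholl's representations are semisimple, as is conjectured, then Theorem \ref{thm:main} says that $W^{\nc}_{k,p}(\G)$ has bounded length.

The proof takes place at one prime $p$ of good reduction, and is arranged as follows. Section \ref{sec:ss} concerns forms near the supersingular points. The operator $T_p$ exists on each supersingular disc, but it differs from $U_p+p^{k-1}V_p$ by a twist $\tau$, which records the action of Frobenius on the supersingular points. A theorem of Ihara shows that $\tau$ is far from preserving global forms of low filtration. In Section \ref{sec:scholl} we show that the cuspforms belonging to a subrepresentation are almost stable under $T_p$. In Section \ref{sec:growth} we deduce, by a Wronskian argument, that most of them have low filtration if the subrepresentation is small. Section \ref{sec:proof} plays these facts against each other and then passes to number fields.

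Throughout, $|p|=p^{-1}$, $v(\cdot)$ is the valuation with $v(p)=1$, and logarithms are to base $p$. The letter $C$ and the constants in $O(\cdot)$ and $\ll$ may change from line to line. They depend on the curves and on the prime, but never on $k$ or on the field of coefficients.

\section{Modular forms near the supersingular points}\label{sec:ss}

\subsection{The curves}\label{sub:curves}
Let $\G^*$ be the largest subgroup of $\G$ that is normal in $SL_2(\Z)$. Choose $N\ge3$ with $\G(N)\subset\G^0$ and $\left(\begin{smallmatrix}1&N\\0&1\end{smallmatrix}\right)\in\G^*$. Put $\Delta=\G^*\cap\G(N)$ and $G=\G(N)/\Delta$. Let $X$ and $Y$ be the compact modular curves of $\G(N)$ and $\Delta$. Then $Y\to X$ is a Galois covering with group $G$, and it is unramified even at the cusps.

An element killed by $\sum_{g\in G}g$ is said to have \emph{trace zero}. Since $\G^0=\G\cdot\G(N)$, the space $W^{\nc}_{k,p}(\G)$ lies in the trace zero part of
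$$W_{k,p}(\Delta)=H^1\bigl(Y_{\overline\Q},\,j_*{\rm Sym}^{k-2}R^1\pi_*\overline\Q_p\bigr).$$
Here $\pi$ is the universal elliptic curve, and $j$ is the inclusion of the open modular curve.

Let $K$ be a number field containing the $N$th roots of unity, over which the covering and the action of $SL_2(\Z)/\Delta$ are defined. Call $p$ \emph{good} if $p>50$, $p\nmid N|G|$, $p$ splits completely in $K$, and at each place above $p$ the covering extends to an \'etale $G$-covering of the smooth model of $X$ over $\Z_p$, with geometrically connected fibres. All but finitely many completely split primes are good. They satisfy $p\equiv1\bmod N$.

Until Subsection \ref{sub:global} we fix a place above a good prime $p$, and we assume that $k$ is large. We extend scalars to a sufficiently large finite extension $E$ of $\Q_p$, with integers $\OO$ and residue field $\F$. All operators are $E$-linear. Let $S$ be the space of weight $k$ cuspforms on $Y_E$, and let $L$ be the lattice of integral ones. Put
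$$m=\frac{k-2}{p-1}<\frac k{50},\qquad v_0=\frac1{p+1},\qquad \gamma=1-v_0-\frac2k,\qquad \eps=p^{-9k/10}.$$

\subsection{Local and global forms}
At each supersingular point of $X$, choose a parameter $u$ and a generator of the Hodge bundle $\omega$, defined over the Witt vectors. Pull them back to the residue disc $\DD_y$ of each supersingular point $y$ of $Y$.

A \emph{local form} of weight $\kappa$ is a collection $F=(F_y)$ of sections of $\omega^\kappa$ on the annuli $0<v(u)<r$, for some $r>0$. Writing $F_y=\sum_nF_{y,n}u^n$, we put
$$|F|_v=\sup_{y,n}|F_{y,n}|\,p^{-nv},\qquad \|F\|=|F|_0 .$$
For $v<1$ these norms are independent of the choices, and $\log|F|_v$ is convex in $v$. The terms with $n<0$ form the \emph{polar part} $F_-$. We call $F$ \emph{regular} if $F_-=0$. A \emph{global form} is an overconvergent modular form on $Y$, holomorphic at the cusps. It determines a local form, and $\|F\|$ is then the supremum norm on the ordinary locus.

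If $\|F\|=1$, the reduction $\bar F$ is a collection of Laurent series over $\F$. For any nonzero such collection put
$$\ord\bar F=\min_y\ord_u\bar F_y,\qquad w(\bar F)=\kappa-(p-1)\ord\bar F .$$
We call $\bar F$ global if it comes from a section of $\omega^\kappa$ on $Y_\F$ with poles only at supersingular points. The Hasse invariant has weight $p-1$, and its divisor is the reduced supersingular locus. So a global $\bar F$ is a power of the Hasse invariant times a holomorphic form of weight $w(\bar F)$. Thus $w(\bar F)\ge0$ is the usual filtration. We record three consequences.

\begin{lemma}\label{lem:easy}
\begin{enumerate}
\item If $f\in S$, then $|f|_v\ge p^{-(m+1)v}\|f\|$.
\item If $h$ is global of weight $2-k$ and $\|h\|=1$, then $\ord\bar h\le-m$. In particular $\|h\|=\|h_-\|$ for every global $h$ of weight $2-k$.
\item The global forms over $\F$ of a given weight, of trace zero and with $w\le t$, span a space of dimension $O(t)$.
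\end{enumerate}
\end{lemma}
\begin{proof}
The first two parts restate $w\ge0$. The third follows from $\dim H^0(Y_\F,\omega^t)=O(t+1)$, because the forms with $w=0$ are $G$-invariant and $p\nmid|G|$.
\end{proof}

\subsection{The operators $U$, $V$ and $T$}\label{sub:ops}
Let $\Fr$ be the Frobenius endomorphism of the special fibres over $\F_p$, and let $x$ be a supersingular point of $X$. Consider the $p$-isogenies $\psi:\E\to\E'$ with $\E\in\DD_x$, where $\E'$ carries the image level structure. They form an annulus $\mathcal A_x$, which is finite \'etale of degree $p+1$ over both $\DD_x$ and $\DD_{\Fr x}$. For suitable parameters $a$, $a'$ on these two discs it is given by
\begin{equation}\label{eq:kron}
(a-a'^p)(a'-a^p)=p\cdot(\text{unit}),
\end{equation}
and the dual isogeny $\hat\psi$ acts on $\omega$ as $(a-a'^p)\cdot(\text{unit})$. The units are units in the ring of power series in $a,a'$ over the Witt vectors; see \cite{dr} and \cite[Ch.~13]{km}. For a regular local form $F$ of weight $k$ we define a regular local form $TF$ by
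$$(TF)_{\Fr y}(\E')=\frac1p\sum_{\psi:\E\to\E'}\hat\psi^*F_y(\E).$$

Division by the canonical subgroup \cite{katz} is a lifting of $\Fr$, defined wherever the Hasse invariant has valuation less than $1-v_0$. Since $Y\to X$ is \'etale, it lifts uniquely to a lifting $\Phi$ of $\Fr$ on $Y$. Pullback and trace along $\Phi$, normalized as usual, give operators $V$ and $U$ on local forms and on global forms. They commute with $G$, and $UV=1$. For global $F$ we have $\|UF\|\le\|F\|$. In weight $\kappa$, equation \eqref{eq:kron} gives
\begin{equation}\label{eq:V}
|VF|_v=\begin{cases}p^{\kappa v}|F|_{pv}&\text{if }0\le v<v_0,\\ p^{\kappa v}|F|_{1-v}&\text{if }v_0<v<1-v_0,\end{cases}
\end{equation}
whenever $F$ converges at the radius in question. Modulo $p$ the operator $V$ is injective, and $w(V\bar F)=p\,w(\bar F)$.

The supersingular points of $X$ are fixed by $\Fr^2$. Hence $\DD_y$ and $\DD_{\Fr^2y}$ are identified through $X$, and we may define an operator $\tau$ on local forms by
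$$(\tau F)_{\Fr^2y}=F_y .$$
It only relabels the discs. So it preserves all norms, and commutes with $V$ and with taking polar parts.

\begin{lemma}\label{lem:UT}
For a regular local form $F$ of weight $k$ we have $UF=TF-p^{k-1}V\tau F$.
\end{lemma}
\begin{proof}
Let $\E'$ be near the boundary of $\DD_{\Fr y}$. Of the $p+1$ isogenies $\psi:\E\to\E'$, exactly $p$ have canonical kernel, and they contribute $UF$. For the remaining one, $\hat\psi$ has canonical kernel. Since $p\equiv1\bmod N$, it follows that $\E=\Phi(\E')$ on $X$. On $Y$, however, $\E$ lies in $\DD_y$ while $\Phi(\E')$ lies in $\DD_{\Fr^2y}$. So this term is $p^{k-1}V\tau F$.
\end{proof}

\subsection{A consequence of Ihara's theorem}
Let $s_y\in G$ be the element with $s_yy=\Fr^{-2}y$. If $F$ is global, then $\tau F$ agrees with $s_y^*F$ at $y$.

\begin{theorem}[Ihara \cite{ihara}]\label{thm:ihara}
The curve $X$ over $\F_{p^2}$ has no nontrivial geometrically connected unramified covering in which all supersingular points split completely.
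\end{theorem}

\begin{lemma}\label{lem:indep}
Let $F_0,F_1$ be global forms over $\F$ of the same weight, with $F_0$ nonzero and of trace zero. Then $F_1-\tau F_0\ne0$, and
$$w(F_1-\tau F_0)\ge-C\,w(F_0).$$
\end{lemma}
\begin{proof}
We have $s_{gy}=gs_yg^{-1}$. So the subgroup $G_0$ generated by all the $s_ys_{y'}^{-1}$ is normal, and all the $s_y$ have the same central image in $G/G_0$. Twisting $Y/G_0$ over $\F_{p^2}$ by this element gives a covering in which every supersingular point splits. By Theorem \ref{thm:ihara}, $G_0=G$.

Since $F_0$ is not $G$-invariant, there is therefore a point $y$ with $F:=F_1-s_y^*F_0\ne0$. If $F_1\neq0$ and $w(F_1)>w(F_0)$, then $w(F_1-\tau F_0)=w(F_1)\ge0$. Otherwise $F$ is a power of the Hasse invariant times a holomorphic form of weight at most $w(F_0)$, and that form has at most $w(F_0)\deg\omega$ zeros. As $F_1-\tau F_0$ agrees with $F$ at $y$, the inequality holds with $C=(p-1)\deg\omega$.
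\end{proof}

\section{$p$-adic Scholl spaces}\label{sec:scholl}

\subsection{Cohomology and polar parts}
Let $\theta^{k-1}=(q\,d/dq)^{k-1}$ be Bol's operator from weight $2-k$ to weight $k$. It preserves integral $q$-expansions, so it does not increase $\|\cdot\|$. It satisfies
$$\theta^{k-1}V=p^{k-1}V\theta^{k-1},\qquad \theta^{k-1}U=p^{1-k}U\theta^{k-1}.$$
If $F=\theta^{k-1}P$ for local forms $F$ and $P$, we call $P$ a \emph{primitive} of $F$. The Gauss--Manin connection is trivial on a residue disc. Therefore regular forms have regular primitives, and the kernel of $\theta^{k-1}$ consists of regular forms. So
$$\lambda(F):=P_-$$
depends only on $F$.

We use the following description of the $p$-adic Scholl space. For the complex $\omega^{2-k}\to\omega^k(-\text{cusps})$ and its Frobenius see \cite{sch85,ks}. For its computation on the ordinary locus see \cite{col94,col96}; the arguments there apply unchanged to the \'etale covering $Y$. The comparison with \'etale cohomology is the theorem of Faltings \cite{fal}, applied to the Kuga--Sato variety over $Y$ as in \cite{sch90}.

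\begin{theorem}[Scholl, Coleman, Faltings]\label{thm:D}
The restriction of $W_{k,p}(\Delta)$ to $\Gal(\overline\Q_p/\Q_p)$ is crystalline. With coefficients in $E$, its filtered $\varphi$-module is
$$D=\frac{\{\text{global cuspforms of weight $k$ which have a primitive}\}}{\theta^{k-1}\{\text{global forms of weight $2-k$}\}},$$
with ${\rm Fil}^0D=D$, ${\rm Fil}^1D={\rm Fil}^{k-1}D=S$, ${\rm Fil}^kD=0$, and $\varphi=p^{k-1}V$.
\end{theorem}

In particular $U$ and $V$ are inverse to each other on $D$.

Let $H=\Hom(S,E)$, with the norm whose unit ball is $\Hom(L,\OO)$. A polar part $\lambda$ of weight $2-k$ has a class $\cl\lambda\in H$, given by $g\mapsto\sum_y{\rm Res}_y(\lambda g)$. Serre duality identifies $H$ with $H^1(Y,\omega^{2-k})$, and this also holds over $\OO$ and over $\F$. Hence $\|\cl\lambda\|\le\|\lambda\|$, and $\cl\lambda=0$ exactly when $\lambda=h_-$ for a global $h$. The same criterion holds over $\F$. Moreover $\cl$ has an isometric linear section $\rho$, whose values are polar parts of finite order. The map
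$$\partial:D\to H,\qquad \partial F=\cl\lambda(F),$$
has kernel $S$.

\subsection{Estimates for primitives}

\begin{lemma}\label{lem:prim}
Let $1/4\le v<1$. Let $F$ be a local form of weight $k$ which has a primitive and converges beyond $v(u)=v$. Then
$$|\lambda(F)|_{v-1/k}\le k^Cp^{m-kv}|F|_v,\qquad |F_-|_v\le k^Cp^{kv-m}|\lambda(F)|_v .$$
\end{lemma}
\begin{proof}
On the disc $v(u)>1/(p-1)$, Taylor's formula gives an orthonormal horizontal basis $e_1,e_2$ of the de Rham cohomology of $\E$, with $e_1\in\omega$ at $u=0$. Then $\omega$ is generated by $e_1+\xi e_2$ for a function $\xi$. Because the Kodaira--Spencer map is an isomorphism, $\xi$ is a coordinate on this disc with $|\xi|=|u|$. In this trivialization $\theta^{k-1}$ is a unit multiple of $(d/d\xi)^{k-1}$.

Write $F=\sum F_n\xi^n$. Since $F$ has a primitive, $F_n=0$ for $-k<n<0$. Up to a unit and a function holomorphic on the disc, a primitive is
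$$\sum_{n\ge k}\frac{F_{-n}\,\xi^{k-1-n}}{(k-1)!\binom{n-1}{k-1}} .$$
Now $v((k-1)!)=m+O(\log k)$ and $|\binom{n-1}{k-1}|\ge1/n$, while $np^{-(n-k)/k}\ll k$. This gives the first inequality. The second follows from $F_-=(\theta^{k-1}\lambda(F))_-$, because $(d/d\xi)^{k-1}$ has norm at most $|(k-1)!|\,p^{(k-1)v}$.
\end{proof}

If $R$ is regular of weight $k$, then $VR$ has a primitive. Lemma \ref{lem:prim} and \eqref{eq:V} give
\begin{equation}\label{eq:VR}
|\lambda(VR)|_\gamma\le k^Cp^m|R|_{v_0},\qquad\text{and hence}\qquad\|\lambda(VR)\|\le p^{2m}\|R\| .
\end{equation}
Define $\VV:H\to H$ by $\VV\eta=\cl\bigl((V\rho(\eta))_-\bigr)$. Its norm is at most $1$.

\begin{lemma}\label{lem:phi}
\begin{enumerate}
\item If $\|F\|\le p^{2m}$ and $\|\lambda(F)\|\le p^{2m}$, then
$$\|\lambda(p^{k-1}VF)-(V\lambda(F))_-\|\le\eps .$$
\item If $\lambda$ is a polar part with $\|\lambda\|\le p^{2m}$, then $\|\cl((V\lambda)_-)-\VV\cl\lambda\|\le\eps$.
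\end{enumerate}
\end{lemma}
\begin{proof}
(1) The form $R=F-\theta^{k-1}\lambda(F)$ is regular, and $\|R\|\le p^{2m}$. The difference to be estimated is $p^{k-1}\lambda(VR)$. By \eqref{eq:VR} its norm is at most $p^{1-k+4m}\le\eps$.

(2) Write $\lambda=\rho(\cl\lambda)+h_-$ with $h$ global, so that $\|h\|\le p^{2m}$. Put $h_+=h-h_-$. As $Vh$ is global, the difference to be estimated is $-\cl((Vh_+)_-)$. By \eqref{eq:V} its norm is at most $|Vh_+|_\gamma\le p^{2m-(k-2)\gamma}\le\eps$.
\end{proof}

\subsection{A lattice stable under Frobenius}
For a polar part $\lambda$ put
$$\|\lambda\|_*=\max_{y,\,n\ge1}|\lambda_{y,-n}|\,p^{-\gamma\max(m-n,0)} .$$
Then $\|\lambda\|_*\le\|\lambda\|\le p^m\|\lambda\|_*$ and $\|\lambda\|_*\le p^{-m\gamma}|\lambda|_\gamma$. Lemma \ref{lem:easy}(2) gives
\begin{equation}\label{eq:star}
\|h\|=\|h_-\|_*\qquad\text{for global $h$ of weight $2-k$.}
\end{equation}
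Let $M\subset D$ be the set of classes which have a representative $F$ with $\|F\|\le1$ and $\|\lambda(F)\|_*\le1$.

\begin{lemma}\label{lem:M}
The module $M$ is a lattice, with $M\cap S=L$, $\varphi M\subset M$ and $UL\subset M$. Let $\|\cdot\|_M$ be the norm defined by $M$. For $f\in S$,
$$\|\partial Uf\|\le\eps\|f\|,\qquad \|\varphi f\|_M\le k^Cp^{-(k-1)}p^{mv_0}|f|_{v_0}.$$
\end{lemma}
\begin{proof}
Suppose $F=f+\theta^{k-1}h$ with $f\in S$. Then $\lambda(F)=h_-$, so \eqref{eq:star} shows that $M\cap S=L$. Since $\partial M$ is bounded, $M$ is a lattice.

For $\varphi M\subset M$ it suffices, by Lemma \ref{lem:phi}(1), to show that $\|\lambda\|_*\le1$ implies $\|(V\lambda)_-\|_*\le1$. Write $\lambda=\lambda'+\lambda''$, where $\lambda'$ collects the terms $u^{-n}$ with $n<m$. Then $\|V\lambda''\|\le1$. Also $|\lambda'|_\gamma\le p^{m\gamma}$. Since $k-2=(p-1)m$, formula \eqref{eq:V} gives $|V\lambda'|_{\gamma/p}\le p^{m\gamma/p}$. So the coefficient of $u^{-n}$ in $V\lambda'$ has absolute value at most $p^{(m-n)\gamma/p}$, which is enough.

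By Lemma \ref{lem:UT},
\begin{equation}\label{eq:lU}
\lambda(Uf)=-p^{k-1}\lambda(V\tau f).
\end{equation}
The remaining assertions follow from this, \eqref{eq:VR} and Lemma \ref{lem:easy}(1).
\end{proof}

\subsection{Subrepresentations}\label{sub:sub}
Let $S'\subset S$ be a subspace of dimension $d\ge1$, and let $f_1,\dots,f_d$ be a basis of $S'\cap L$. Let $\nu(v)$ be the logarithm of the norm of $f_1\wedge\dots\wedge f_d$ with respect to $|\cdot|_v$. Explicitly, $\nu(v)$ is the supremum, over all $d\times d$ minors of the matrix of coefficients, of $\log|\text{minor}|-v\cdot(\text{sum of the exponents})$. Define the \emph{growth function} of $S'$ by
$$\mu(v)=\nu(v)+mdv .$$
It is convex, $\mu(0)=0$, and $\mu(v)\ge-d$ by Lemma \ref{lem:easy}(1).

Over $E$, any two norms on $S'$ have a common orthogonal basis. So we may and do take $f_1,\dots,f_d$ orthogonal for $|\cdot|_{v_0}$. Then
\begin{equation}\label{eq:ti}
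\mu(v_0)=\sum_it_i,\qquad t_i=\log\bigl(p^{mv_0}|f_i|_{v_0}\bigr)\ge-1 .
\end{equation}

A $\varphi$-stable subspace $D'\subset D$ is called \emph{admissible} if $v(\det\varphi|_{D'})=(k-1)\dim(D'\cap S)$. The subspace attached to a Galois subrepresentation is admissible.

\begin{prop}\label{prop:stable}
Let $D'$ be admissible. Put $S'=D'\cap S$ and $H'=\partial D'$, and assume $d=\dim S'\ge1$. There is an integer $b\ge0$ with the following properties.
\begin{enumerate}
\item $bk\le6\mu(v_0)+O(d\log k)$.
\item There is a linear map $T':S'\to S'$ such that $\|Tf-T'f\|\le\|f\|$ on $S'$, and $\|Tf-T'f\|\le p^{-2k/3}\|f\|$ on a subspace of codimension at most $b$.
\item There is a subspace $H''\subset H$ of dimension at most $\dim H'+2b$ such that, for each $\eta\in H'$, the vectors $\eta$, $\VV\eta$, $\VV^2\eta$ lie within $p^{-7k/10}\|\eta\|$ of $H''$.
\end{enumerate}
\end{prop}
\begin{proof}
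Complete $f_1,\dots,f_d$ to a basis of $M\cap D'$ by elements $x_j$. By the elementary divisor theorem we may assume that $\partial x_j=c_j\eta_j$, where the $\eta_j$ form an orthonormal basis of $H'$. Call $j$ \emph{bad} if $|c_j|<p^{-k/5}$, and let $b$ be the number of bad indices.

(1) Let $j$ be bad, and let $F$ represent $x_j$ as in the definition of $M$. Write $\lambda(F)=\rho(\partial x_j)+h_-$, and put $F'=F-\theta^{k-1}h$. Then $F'$ represents $x_j$, with $\|F'\|\le p^m$ and $\|\lambda(F')\|<p^{-k/5}$. Lemma \ref{lem:phi}(1) now gives $\|\varphi x_j\|_M\le p^{1-k/5}$. Applying Lemma \ref{lem:M} to the other basis vectors, we obtain
$$(k-1)d=v(\det\varphi|_{D'})\ge(k-1)d-\sum_it_i-O(d\log k)+b(k/5-1).$$
Now use \eqref{eq:ti}.

(2) For $f\in S'$ write $Uf=T'f+\sum_j\alpha_jx_j$ in $D'$, with $T'f\in S'$. Let $\|f\|=1$. Then $\|T'f\|\le1$ by Lemma \ref{lem:M}, and $\|Tf\|\le1$ by Lemma \ref{lem:UT}. Also $|\alpha_jc_j|\le\eps$.

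Suppose that $\alpha_j=0$ for all bad $j$. Then $|\alpha_j|\le p^{-7k/10}$ for all $j$. So, as forms, $Uf-T'f=F+\theta^{k-1}h$, with $\|F\|$ and $\|\lambda(F)\|_*$ at most $p^{-7k/10}$. Here $h_-=\lambda(Uf)-\lambda(F)$. By \eqref{eq:star}, \eqref{eq:lU} and \eqref{eq:VR} we get $\|h\|\le p^{-7k/10}$. Thus $\|Uf-T'f\|\le p^{-7k/10}$. Finally $\|Tf-Uf\|=p^{1-k}$.

(3) By Lemma \ref{lem:phi}, $\|\partial\varphi x-\VV\partial x\|\le\eps$ for $x\in M$. So if $j$ is not bad, then $\VV\eta_j$ lies within $p^{-7k/10}$ of the unit ball of $H'$. Take for $H''$ the span of $H'$ and of the vectors $\VV\eta_j$, $\VV^2\eta_j$ with $j$ bad.
\end{proof}

\section{Growth of cuspforms on the supersingular discs}\label{sec:growth}

The Hecke eigenforms of a given level prime to $p$ have bounded filtration modulo $p$, whatever their weight; see \cite{as}. The usual proof relies on the Hecke operators away from $p$, which are not available here. In this section we prove a substitute which uses only $T$. The argument is a Wronskian estimate in the spirit of Shidlovsky's lemma. The radii $v_0$ and $1-v_0$ are the ones that appear in the spectral theory of $U$; compare \cite{loe}.

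\begin{prop}\label{prop:growth}
Let $S'\subset S$ have dimension $d\ge1$ and growth function $\mu$. Suppose that Proposition \ref{prop:stable}(2) holds for $S'$ with some integer $b$. Then
$$\frac{(p-1)^2}{2p}\,\mu(v_0)\le bk+O\bigl(d^2\log(2+k/d)\bigr).$$
\end{prop}

We will need the following bound; see also \cite[Ch.~IV]{dgs}.

\begin{theorem}[Dwork--Robba \cite{dwr}]\label{thm:dr}
Consider an $n$-dimensional space of bounded power series over $\C_p$. Define $g_{s,j}$ by the condition that $F^{(s)}/s!=\sum_{j<n}g_{s,j}F^{(j)}$ for all $F$ in the space. Then the Gauss norm of $g_{s,j}$ is at most the largest value of $|l_1\cdots l_r|^{-1}$, where $r<n$ and $l_1,\dots,l_r$ are distinct integers between $1$ and $s$.
\end{theorem}

The logarithm of this bound is at most
\begin{equation}\label{eq:dr}
\sum_{i\ge1}\min(n,s/p^i)\ll n\log(2+s/n).
\end{equation}

\subsection{The Hecke conjugates}
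In this section we extend scalars to $\C_p$. By Serre--Tate theory, all the correspondences $\DD_x\leftarrow\mathcal A_x\to\DD_{\Fr x}$ are isomorphic to a single one, $\DD\leftarrow\mathcal A\to\DD'$. An element $f\in S$ thus gives a vector of functions $(f_y)_y$ on $\DD$, and also a vector of functions $(f_{\Fr y})_y$ on $\DD'$. The operator $T$ acts componentwise.

Let $\mathcal Z\to\DD'$ be the finite \'etale covering which parametrizes the numberings $\psi_0,\dots,\psi_p$ of the fibre of $\mathcal A\to\DD'$. Its group is the symmetric group $\mathfrak S_{p+1}$. A form $F$ of weight $k$ on $\DD$ gives functions $\sigma_iF=\hat\psi_i^*F$ on $\mathcal Z$, and $\sum_i\sigma_iF=pTF$.

We first look above the closed disc $v(a')\ge1-v_0$. Put $a=\alpha t$ and $a'=\alpha^pz$, where $\alpha^{p+1}=p$. Equation \eqref{eq:kron} reduces to
$$t^{p+1}-zt+e=0,\qquad\text{that is,}\qquad z=t^p+e/t,$$
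with a constant $e\ne0$. This is a connected \'etale covering of the affine line. Its ramification indices at infinity are $1$ and $p$, so its Galois group $\mathfrak G$ is $2$-transitive. The part of $\mathcal Z$ above $|z|\le1$ is therefore a disjoint union of affinoids with smooth irreducible reduction, each with stabilizer conjugate to $\mathfrak G$. Let $|\cdot|$ be the supremum norm on any one of them. It is multiplicative.

\begin{lemma}\label{lem:orth}
Let $F_0,\dots,F_p$ be holomorphic on $\DD$ with $\sum F_i=0$, and let $F$ be holomorphic on $\DD'$. Put $P=F+\sum_i\sigma_iF_i$. Then, up to bounded factors,
$$|P|\asymp\max\Bigl(|F|_{1-v_0},\ p^{-kv_0}\max_i|F_i|_{v_0}\Bigr).$$
\end{lemma}
\begin{proof}
We have $|\sigma_jF_i|=p^{-kv_0}|F_i|_{v_0}$, which gives the upper bound.

The permutation representation of $\mathfrak G$ is the sum of the trivial representation and an irreducible one. So there are fixed elements of the group algebra which send $P$ to $F$, and to each $\sigma_0F_i-\sigma_jF_i$. As $\mathfrak G$ acts by isometries, all these functions have norm $\ll|P|$. Summing over $j$, we find that $(p+1)\sigma_0F_i-pTF_i$ has norm $\ll|P|$.

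It remains to see that this last norm is at least $|\sigma_0F_i|$. Otherwise the two terms would have the same reduction after scaling. The first reduces to $t^k$ times a nonzero polynomial in $t$. The second reduces to a polynomial in $t^p+e/t$. This is impossible, as one sees at $t=0$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:growth}}
Let $\Sigma$ be the space of vector-valued functions on $\mathcal Z$ of the form
$$f+\sum_i\sigma_ig_i,\qquad f,g_i\in S'\otimes\C_p,\quad \sum_ig_i=0 .$$
By Lemma \ref{lem:orth} it is the tensor product of $S'$ with the permutation representation. Its dimension is $n=(p+1)d$. Let $P_1,\dots,P_n$ be the basis obtained from $f_1,\dots,f_d$ and a fixed basis of the permutation representation.

Form the matrix whose columns are indexed by $i$ and whose rows are the derivatives $(d/da')^jP_{i,y}$, for all $y$ and all $j<n$. We call its $n\times n$ minors the Wronskians. The group $\mathfrak S_{p+1}$ changes them only by signs, so their squares are holomorphic functions on $\DD'$. Let $\Omega(v)$ be the logarithm of the largest norm of a Wronskian above the circle $v(a')=v$. The maximum principle gives
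\begin{equation}\label{eq:max}
\Omega(1-v_0)\le\Omega(1/2).
\end{equation}

\emph{A lower bound at $1-v_0$.} The covering splits over the open disc $|z|<1$. On one sheet, each $P\in\Sigma$ is a vector of power series in $z$, with Gauss norm $|P|$.

We claim that this norm is attained by a coefficient of index $O(k)$. Let $P_y$ be a component of largest norm, and let $Q$ be the product of its conjugates under $\mathfrak S_{p+1}$. Then $Q$ is holomorphic on $\DD'$. Lemmas \ref{lem:orth} and \ref{lem:easy}(1) give $|Q|_{1/2}\le p^{O(k)}|Q|_{1-v_0}$. By Jensen's formula, $Q$ has $O(k)$ zeros in $|z|\le1$. So $P_y$ has $O(k)$ zeros in $|z|<1$, and the claim follows.

Thus truncation after $O(k)$ coefficients is an isometry on $\Sigma$. By Lemma \ref{lem:orth}, some $n\times n$ minor of the truncated coefficients of $P_1,\dots,P_n$ has logarithmic norm at least
$$p\bigl(\nu(v_0)-kdv_0\bigr)+\nu(1-v_0)-O(n).$$
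This minor is the value at $z=0$ of a determinant with rows $P_{i,y}^{(s)}/s!$, where $s=O(k)$. Apply Theorem \ref{thm:dr} for each $y$ to express these rows through derivatives of order less than $n$. Replacing $d/dz$ by $d/da'$ only increases norms. By \eqref{eq:dr} we obtain
\begin{equation}\label{eq:low}
\Omega(1-v_0)\ge p\bigl(\nu(v_0)-kdv_0\bigr)+\nu(1-v_0)-O\bigl(d^2\log(2+k/d)\bigr).
\end{equation}

\emph{An upper bound at $1/2$.} By \eqref{eq:kron}, above a point with $v(a')=1/2$ there is one point of $\mathcal A$ with $v(a)=1/2$, and there are $p$ points with $v(a)=1/(2p)$. So we can extend the Gauss norm $|\cdot|_{1/2}$ to an absolute value $|\cdot|'$ on a component of $\mathcal Z$ in such a way that
$$|\sigma_0f|'=p^{-k/2}|f|_{1/2},\qquad|\sigma_if|'=p^{-k/(2p)}|f|_{1/(2p)}\quad(1\le i\le p).$$
The derivation $d/da'$ is bounded for $|\cdot|'$, since we are in a fixed finite extension of valued fields. Hence the Wronskians of any basis of $\Sigma$ are bounded by $p^{O(n^2)}$ times the product of the norms of its elements.

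We use a basis made up of the following blocks. In each block, $f$ runs through a basis of $S'$ which is orthogonal for the relevant norm and has the same determinant as $f_1,\dots,f_d$.
\begin{itemize}
\item For $2\le i\le p$, the functions $\sigma_if-\sigma_1f$. Each such block contributes at most $\nu(1/(2p))-kd/(2p)$ to the logarithm of the product.
\item The functions $f$. They contribute $\nu(1/2)$.
\item The functions
$$\sigma_0f-\frac1{p+1}\sum_i\sigma_if+\frac p{p+1}T'f=\sigma_0f-\frac p{p+1}(Tf-T'f).$$
\end{itemize}
For the last block, note that $|\sigma_0f|'\ge p^{-2k/3}\|f\|$ by Lemma \ref{lem:easy}(1). So the displayed function has norm at most $p^k|\sigma_0f|'$ for all $f$, and at most $|\sigma_0f|'$ on a subspace of codimension at most $b$. With an orthogonal basis adapted to that subspace, the block contributes at most $\nu(1/2)-kd/2+bk$.

The determinant of the change of basis has norm $p^{O(d)}$. Therefore
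\begin{equation}\label{eq:up}
\Omega(1/2)\le(p-1)\Bigl(\nu\bigl(\tfrac1{2p}\bigr)-\frac{kd}{2p}\Bigr)+2\nu\bigl(\tfrac12\bigr)-\frac{kd}2+bk+O(d^2).
\end{equation}

\emph{Conclusion.} Combine \eqref{eq:max}, \eqref{eq:low} and \eqref{eq:up}, and substitute $\nu(v)=\mu(v)-mdv$ and $k=(p-1)m+2$. The multiples of $md$ add up to $-pmd$ on each side, so they cancel. What remains is
$$p\,\mu(v_0)+\mu(1-v_0)\le(p-1)\,\mu\bigl(\tfrac1{2p}\bigr)+2\mu\bigl(\tfrac12\bigr)+bk+O\bigl(d^2\log(2+k/d)\bigr).$$
By convexity, $2\mu(\frac12)\le\mu(v_0)+\mu(1-v_0)$ and $\mu(\frac1{2p})\le\frac{p+1}{2p}\mu(v_0)$. The proposition follows. \qed

\begin{cor}\label{cor:flat}
In the situation of Proposition \ref{prop:stable}, both $\mu(v_0)$ and $bk$ are at most $Cd^2\log(2+k/d)$.
\end{cor}
\begin{proof}
Insert Proposition \ref{prop:stable}(1) into Proposition \ref{prop:growth}. Then use $(p-1)^2/(2p)>24$ and $\log k\ll d\log(2+k/d)$.
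\end{proof}

\section{The size of subrepresentations}\label{sec:proof}

\subsection{The local theorem}

\begin{theorem}\label{thm:local}
Let $D'\subset D$ be a nonzero admissible subspace consisting of classes of trace zero. Put $d=\dim(D'\cap S)$, and suppose that $\dim D'\le2d$. Then $d\gg k$.
\end{theorem}

\begin{proof}
We keep the notation of Subsection \ref{sub:sub}. By hypothesis $\dim H'\le d$. Put $J=\beta k$, where $\beta>0$ is a small constant. It is chosen so that each of the finitely many quantities denoted below by $O(J)$ or $CJ$ is less than $k/2$; the constants in them do not depend on $\beta$.

Let $Z\subset S'$ be spanned by those basis vectors in \eqref{eq:ti} for which $t_i\le J$, and let $r$ be its codimension. By Corollary \ref{cor:flat},
\begin{equation}\label{eq:rb}
r+b\ll d^2\log(2+k/d)/k .
\end{equation}
Every $f\in Z$ of norm $1$ satisfies $|f|_{v_0}\le p^{J-mv_0}$, and therefore $w(\bar f)=O(J)$.

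Consider the triples $(g_0,g_1,g_2)\in Z^3$ such that
$$Ug_0+p^{k-1}Vg_1=g_2\quad\text{in }D' .$$
They form a space of dimension at least $3(d-r)-2d=d-3r$. Applying $V$, we get for each triple a unique global form $h$ of weight $2-k$ with
\begin{equation}\label{eq:h}
\theta^{k-1}h=g_0-Vg_2+p^{k-1}V^2g_1 .
\end{equation}
It depends linearly on the triple, and it has trace zero. In Steps 1--3 we take a nonzero triple, scaled so that $\max(\|g_0\|,\|g_1\|)=1$. Then $\|g_2\|\le1$ by Lemma \ref{lem:M}.

\smallskip
\emph{Step 1: $\|h\|\ge p^{-CJ}$.} Let $R=g_1-\tau g_0$, a regular local form. We have $\|R\|=1$ and
$$o:=\ord\bar R\le m+O(J).$$
This is clear if $\bar g_0=0$, and otherwise it follows from Lemma \ref{lem:indep}. Applying $U$ to \eqref{eq:h} and using Lemma \ref{lem:UT}, we get
$$\theta^{k-1}Uh=p^{1-k}(Tg_0-g_2)+VR .$$
Hence $(Uh)_-=\lambda(VR)$, and so $\|h\|\ge\|\lambda(VR)\|$.

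Put $\phi(v)=\log|R|_v$ and $\chi(v)=\log|\lambda(VR)|_v$. The convex function $\phi$ vanishes at $0$, and all its slopes are at least $-o$. By \eqref{eq:V}, $|VR|_v=p^{kv}|R|_{1-v}$ is strictly increasing near $v=1/2$, so there it equals $|(VR)_-|_v$. The two inequalities of Lemma \ref{lem:prim} give
\begin{align*}
\chi(\tfrac12)&\ge m+\phi(\tfrac12)-O(\log k),\\
\chi(\tfrac23)&\le m+\phi(\tfrac13-\tfrac1k)+O(\log k)\le m+\phi(\tfrac12)+o/6+O(\log k).
\end{align*}
By convexity,
$$\chi(0)\ge4\chi(\tfrac12)-3\chi(\tfrac23)\ge m-o-O(\log k)\ge-CJ .$$

\smallskip
\emph{Step 2: $h$ has low filtration.} Let $\bar h$ be the reduction of a multiple of $h$ of norm $1$. By \eqref{eq:h}, \eqref{eq:VR} and Lemma \ref{lem:phi}(1),
\begin{equation}\label{eq:hminus}
\bigl\|h_--(V\lambda(Vg_1))_-+\lambda(Vg_2)\bigr\|\le\eps .
\end{equation}
Since $g_1,g_2\in Z$, the estimates \eqref{eq:VR} and \eqref{eq:V} give
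$$|\lambda(Vg_i)|_\gamma\le k^Cp^{J+m\gamma},\qquad|V\lambda(Vg_1)|_{\gamma/p}\le k^Cp^{J+m\gamma/p}.$$
So for $n\ge m$ the coefficient of $u^{-n}$ in $h$ has absolute value at most
$$\max\bigl(\eps,\ k^Cp^{J-(n-m)\gamma/p}\bigr).$$
By Step 1, $\ord\bar h\ge-m-O(J)$. That is, $w(\bar h)=O(J)$.

\smallskip
\emph{Step 3: the twist of $h$ is close to $H''$.} By \eqref{eq:lU}, the vectors
$$\eta_i=\cl\lambda(V\tau g_i)=-p^{1-k}\partial Ug_i\qquad(i=1,2)$$
lie in $H'$. By \eqref{eq:VR} their norms are at most $p^{2m}$. Apply $\tau$ to \eqref{eq:hminus}, and use Lemma \ref{lem:phi}(2). This gives
$$\|\cl(\tau h_-)-\VV\eta_1+\eta_2\|\le\eps .$$
By Proposition \ref{prop:stable}(3), both $\cl(\tau h_-)$ and $\VV\cl(\tau h_-)$ lie within $p^{2m-7k/10}$ of $H''$. This distance is less than $\|h\|$, by Step 1. Let $\bar H''$ be the reduction of the unit ball of $H''$. Using Lemma \ref{lem:phi}(2) once more, we conclude that $\cl(\tau\bar h_-)$ and $\cl(\tau(V\bar h)_-)$ belong to $\bar H''$.

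\smallskip
\emph{Step 4: counting.} By Step 1 the map from triples to forms $h$ is injective. Let $\mathcal B$ be the reduction of the unit ball of its image. Then $\dim\mathcal B\ge d-3r$. Every nonzero $F\in\mathcal B+V\mathcal B$ is global of weight $2-k$ and of trace zero, with $w(F)=O(J)$.

By Step 3, $F\mapsto\cl(\tau F_-)$ maps $\mathcal B+V\mathcal B$ into $\bar H''$. This map is injective. Indeed, if $F\ne0$ is in the kernel, then $F_1-\tau F$ is regular for some global $F_1$. Then $w(F_1-\tau F)\le2-k$, whereas Lemma \ref{lem:indep} gives $w(F_1-\tau F)\ge-CJ$. So if we write $\dim(\mathcal B+V\mathcal B)=\dim\mathcal B+\delta$, then $d-3r+\delta\le d+2b$, or
\begin{equation}\label{eq:delta}
\delta\le3r+2b .
\end{equation}

On the other hand, $\mathcal B$ cannot be nearly stable under $V$. The elements $F\in\mathcal B$ such that $VF,\dots,V^\ell F$ all lie in $\mathcal B$ form a subspace of codimension at most $\ell\delta$. They satisfy $w(F)\le k/p^\ell$, because $V$ multiplies $w$ by $p$. By Lemma \ref{lem:easy}(3), there is an $\ell\ll\log(2+k/d)$, $\ell\geq1$, for which this subspace has dimension at most $d/2$. Hence $d-3r\le\ell\delta+d/2$. Together with \eqref{eq:delta} and \eqref{eq:rb}, this yields
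$$d\ll\ell\,(r+b)\ll d^2\log^2(2+k/d)/k .$$
Thus $k/d\ll\log^2(2+k/d)$, and so $k/d$ is bounded.
\end{proof}

\subsection{Representations of open subgroups}\label{sub:global}
We now let the place vary. The next lemma is a form of Serre's argument on the components of $l$-adic monodromy groups. The point is that the field does not depend on the weight.

\begin{lemma}\label{lem:conn}
The field $K$ can be chosen so that, for all $k\ge3$ and all $p$, the Zariski closure of the image of $\Gal(\overline\Q/K)$ in $GL(W_{k,p}(\Delta))$ is connected.
\end{lemma}
\begin{proof}
For $l=2,3$, each irreducible representation of $GL_2(\F_l)$ over $\F_l$ defines a local system on the open modular curve of $\Delta$. Enlarge $K$ so that its Galois group acts trivially on the first cohomology of these finitely many local systems. By d\'evissage, it then acts unipotently on the reduction of $W_{k,l}(\Delta)$, for $l=2,3$ and all $k$.

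For almost all primes of $K$, the characteristic polynomial of Frobenius on $W_{k,l}(\Delta)$ has integer coefficients and is independent of $l$ \cite{sch85}. Its roots are therefore congruent to $1$ modulo every prime above $2$ and every prime above $3$. So they generate a torsion-free group. It follows that each such Frobenius element generates a group with connected Zariski closure in $GL(W_{k,p}(\Delta))$, and hence lies in the identity component. The Chebotarev density theorem completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $K$ as in Subsection \ref{sub:curves} and Lemma \ref{lem:conn}, and let $p$ be good. By decreasing $c$ we may assume that $k$ is large. Let $W'$ be a nonzero subspace of $W^{\nc}_{k,p}(\G)$ which is stable under an open subgroup. By Lemma \ref{lem:conn} it is stable under $\Gal(\overline\Q/K)$. It is defined over some finite extension $E$ of $\Q_p$.

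At each place $\mathfrak p$ above $p$, the representation $W'$ gives an admissible subspace $D'_{\mathfrak p}$ of trace zero, of dimension $\dim W'$. Put $d_{\mathfrak p}=\dim(D'_{\mathfrak p}\cap S)$. The character $\det W'$ has Hodge--Tate weight $(k-1)d_{\mathfrak p}$ at $\mathfrak p$. So its transfer to $\Gal(\overline\Q/\Q)$ is a character of finite order times the power $-(k-1)\sum d_{\mathfrak p}$ of the cyclotomic character. Since $W'$ is pure of weight $k-1$, it follows that
$$2\sum_{\mathfrak p\mid p}d_{\mathfrak p}=[K:\Q]\dim W' .$$
Hence $\dim W'\le2d_{\mathfrak p}$ for some $\mathfrak p$. Theorem \ref{thm:local} at this place gives $\dim W'\ge d_{\mathfrak p}\gg k$.

The statement for quotients follows, because $W^{\nc}_{k,p}(\G)$ is self-dual up to a Tate twist.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
Write $W=W^{\nc}_{k,p}(\G)$, and choose $B$ with $\dim W\le Bck$ for all $k$. Part (1) is then immediate. For the same reason, $\dim\Hom(I,W)\le B$ for every irreducible representation $I$ of $\Gal(\overline\Q/K')$.

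For (2) we show by induction on $\dim Q$ that
$$\dim\Hom(Q,W)\le B\dim Q/(ck)$$
for every finite-dimensional representation $Q$. Suppose $\Hom(Q,W)\ne0$. Choose a nonzero homomorphism whose image $I$ has the smallest possible dimension, and let $Q_0$ be its kernel. Every nonzero homomorphism $I\to W$ is injective, by minimality. So restriction to an irreducible subrepresentation of $I$ shows that $\dim\Hom(I,W)\le B$. Thus $\dim\Hom(Q,W)\le B+\dim\Hom(Q_0,W)$. By Theorem \ref{thm:main}, $\dim Q_0\le\dim Q-ck$, and the induction is complete. Taking $Q=W$ gives $\dim\End(W)\le B^2$.
\end{proof}

\end{document}
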